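\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
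\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title{The Farrell-Hsiang method via iterated cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Bartels and L\"uck that
  Farrell-Hsiang groups satisfy the Farrell-Jones Conjecture in $K$- and
  $L$-theory with coefficients in additive categories. Continuously controlled
  algebra is replaced by a change of coefficients and an Eilenberg swindle.
\end{abstract}

\maketitle

\section*{Introduction}

Farrell and Hsiang~\cite{FH} showed that torsion-free crystallographic groups
have no Whitehead torsion by playing induction theory for finite quotients
against a vanishing theorem from controlled topology. Bartels and
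L\"uck~\cite{BL} distilled from this argument a condition on a group $G$ and a
family $\calf$ of subgroups, and proved that it implies the Farrell-Jones
Conjecture~\cite{FJ} relative to $\calf$. Their theorem underlies the proof of
the conjecture for virtually poly-cyclic groups in~\cite{BFL}.

The proof in~\cite{BL} has three parts. First, the assembly map is translated
into an obstruction category, which is defined by continuous control over
$E_\calf G \times [1,\infty)$, see~\cite[Theorem~5.2]{BL-Borel}. Second, a
transfer is constructed on this category. Third, the transferred classes are
shown to vanish by~\cite[Theorem~7.2]{BLR}, a theorem about controlled
categories over sequences of simplicial complexes. The first and third parts
are substantial results imported from other papers. The later versions of the
method for $A$-theory~\cite{UW} and for localizing invariants~\cite{BKW} also
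pass through controlled categories or coarse homology theories.

The proof given here needs neither of the two imported results, nor an
obstruction category. We embed the coefficient category $\cala$ into a cone
$\Gamma\cala$, which has one ray for each coset of each group in $\calf$.
This does not change the cofiber of the assembly map, and it kills everything
that comes from a subgroup in $\calf$. It is therefore enough to show that
iterating $\Gamma$ also kills the $K$- and $L$-theory of $G$ itself. The
Farrell-Hsiang condition provides finite $G$-sets, colored with $N+1$ colors,
such that each color class maps almost equivariantly to the set of rays. After a
transfer to these $G$-sets, each application of $\Gamma$ removes one color by an
Eilenberg swindle. The argument is the same for $K$- and $L$-theory. Apart from
the foundations of these theories it quotes only the induction theorems of Swan
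and Dress, which are used in~\cite{BL} as well.

Several ingredients have a history. The transfer, and the use of sequences with
a uniform bound, are taken in simplified form from~\cite{BL,BLR}. The category
$\Gamma\cala$ is a bounded category in the sense of Pedersen and
Weibel~\cite{PW}. Its iteration is modeled on the approach of Meyer and Nest to
the Baum-Connes Conjecture~\cite{MN} and on Meyer's phantom tower~\cite{Meyer};
for algebraic results in this spirit see~\cite{CE}. Removing one color at a time
follows the pattern of the ghost lemma~\cite{Christensen}. Colorings of this
kind, and Mayer-Vietoris arguments based on them, appear in the work of
Guentner, Willett and Yu on operator $K$-theory~\cite{GWY1,GWY2}. The
contribution of this paper is the combination of the cone with the colorings,
which reduces the role of controlled algebra to Lemma~\ref{lem:obs} and
Proposition~\ref{prop:layer}.


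\section{Farrell-Hsiang groups}

Families of subgroups are non-empty and closed under conjugation and passage to
subgroups. A finite group is \emph{hyperelementary} if it has a cyclic normal
subgroup of prime power index. For points $y,y'$ of a simplicial complex we put
$d^1(y,y') = \sum_a |y(a)-y'(a)|$, where $y(a)$ is the barycentric coordinate of
$y$ at the vertex $a$.

\begin{definition}[Farrell-Hsiang group, {\cite[Definition~1.1]{BL}}]
  \label{def:FH}
  Let $G$ be a finitely generated group with a left invariant word metric $d_G$.
  It is a \emph{Farrell-Hsiang group} with respect to a family $\calf$ if there
  are a number $N$ and epimorphisms $\alpha_m \colon G \to F_m$, $m \geq 1$, onto
  finite groups with the following property. Every hyperelementary subgroup
  $H \leq F_m$, with preimage $\ol{H} \leq G$, admits
  \begin{enumerate}[(a)]
  \item a simplicial complex $Z_H$ of dimension at most $N$ on which $\ol{H}$
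    acts simplicially, preserving cells, with stabilizers in $\calf$;
  \item an $\ol{H}$-map $f_H \colon G \to Z_H$ with
    $d^1(f_H(g),f_H(h)) < 1/m$ whenever $d_G(g,h) < m$.
  \end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem, {\cite[Theorem~1.2]{BL}}]
  \label{thm:main}
  If $G$ is a Farrell-Hsiang group with respect to $\calf$, then the assembly
  maps
  \[
    H^G_*(E_\calf G;\bfK_\cala) \to K_*(\textstyle\int_G \cala)
    \quad\text{and}\quad
    H^G_*(E_\calf G;\bfL^{\langle-\infty\rangle}_\cala) \to
    L^{\langle-\infty\rangle}_*(\textstyle\int_G \cala)
  \]
  are bijective in all degrees, for every additive $G$-category $\cala$ (with
  involution in the second case).
\end{theorem}

\begin{remark}
  Hyperelementary subgroups enter the proof only through
  Theorem~\ref{thm:induction}. For either theory they may be replaced by any
  class of subgroups for which that theorem holds.
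\end{remark}


\section{Categorical preliminaries}

Throughout, $\bfE$ denotes non-connective $K$-theory or
$\bfL^{\langle-\infty\rangle}$-theory of small additive categories, and $\bfE_*$
denotes its homotopy groups. Everything said about involutions and forms is to
be ignored in $K$-theory.

\subsection{Categories with involution}
Involutions $X \mapsto X^*$ are strict. A functor $\Phi$ between categories with
involution comes with a natural isomorphism
$\eta_X \colon \Phi(X^*) \to \Phi(X)^*$ satisfying $\eta_X^* = \eta_{X^*}$, and
isomorphisms of functors have to respect $\eta$. Outside of
Section~\ref{sec:transfer} we always have $\eta = \id$.

We use the following standard properties of $\bfE$, see~\cite{CaP},
\cite[Theorems~1.28 and~4.2]{CP}, and the summary
in~\cite[Theorem~5.1]{BL-Borel}.
\begin{enumerate}[(E1)]
\item Equivalences of categories induce isomorphisms on $\bfE_*$, isomorphic
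  functors induce the same map, and
  $\bfE_*(\Phi \oplus \Psi) = \bfE_*(\Phi) + \bfE_*(\Psi)$. In particular
  $\Phi \oplus \Psi \cong \Psi$ implies $\bfE_*(\Phi) = 0$.
\item $\bfE_*$ commutes with finite products and directed unions.
\item (Karoubi filtrations.) Let $\calu \subseteq \calb$ be a full additive
  subcategory, closed under the involution. Suppose that each $X \in \calb$ has
  decompositions $X = X^{\leq r} \oplus X^{>r}$, $r \geq 0$, which are
  increasing in $r$ and compatible with sums and the involution, and have
  $X^{\leq r} \in \calu$. Suppose that every morphism $U \to X$ or $X \to U$
  with $U \in \calu$ factors through the summand $X^{\leq r}$ for large $r$. Then
  $\bfE(\calu) \to \bfE(\calb) \to \bfE(\calb/\calu)$ is a homotopy cofiber
  sequence, naturally in the pair. Here $\calb/\calu$ is obtained from $\calb$
  by dividing out the morphisms that factor through $\calu$.
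\end{enumerate}

\subsection{The category $\cala[S]$}
A \emph{$G$-category} is a small $\IZ$-linear category $\cala$ with a strict
left $G$-action that commutes with the involution. We do not require $\cala$ to
have direct sums. Right actions are converted to left actions by inversion, and
strictness is no restriction for the Farrell-Jones Conjecture
by~\cite[Theorem~0.2]{BL-coeff}.

For a $G$-set $S$ we define an additive category $\cala[S]$. Its objects are
finite formal sums of pairs $(s,M)$ with $s \in S$ and $M \in \cala$. Its
morphisms are matrices, whose entries $(s,M) \to (s',M')$ are finite formal sums
\[
  \sum_{g \in G,\ gs = s'} \varphi_g\, g, \qquad \varphi_g \colon gM \to M'.
\]
Composition and involution are given by
\[
  (\psi\, h) \circ (\varphi\, g) = (\psi \circ h\varphi)\, hg, \qquad
  (s,M)^* = (s,M^*), \qquad
  (\varphi\, g)^* = (g^{-1}\varphi^*)\, g^{-1}.
\]
This is functorial in $S$ and $\cala$. For additive $\cala$ it is equivalent to
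the category $\cala *_G S$ of~\cite{BR}. So $\cala[\pt] \simeq \int_G \cala$, and
$\bfE_\cala(S) := \bfE(\cala[S])$ restricts on orbits to the functor appearing
in Theorem~\ref{thm:main}.

\subsection{The assembly map}
Put $V := \coprod_{H \in \calf} G/H$. For a functor $\bfD$ from $G$-sets to
spectra let $\Obs(\bfD)$ be the homotopy cofiber of
\begin{equation}\label{eq:assembly}
  \hocolim_{[j] \in \Delta^{\mathrm{op}}} \bfD(V^{j+1}) \to \bfD(\pt).
\end{equation}
Clearly $\Obs$ preserves objectwise weak equivalences, homotopy cofiber sequences
and sequential homotopy colimits.

For $\bfD = \bfE_\cala$ the map~\eqref{eq:assembly} is the assembly map. Indeed,
$|V^{\bullet+1}|$ is a model for $E_\calf G$, because its $H$-fixed set
$|(V^H)^{\bullet+1}|$ is contractible for $H \in \calf$ and empty otherwise.
The homology spectrum of Davis and L\"uck~\cite{DL} commutes with the realization
of simplicial $G$-sets. Its value on a $G$-set $S$ is the wedge of the values of
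$\bfE_\cala$ on the orbits of $S$, and the natural map from this wedge to
$\bfE_\cala(S)$ is a weak equivalence by~(E2). Thus we have to show that
$\Obs(\bfE_\cala)$ is weakly contractible.


\section{The cone category $\Gamma\cala$}

In this section $G$ and $\calf$ are arbitrary.

\subsection{Objects and morphisms}
Let $Y$ be the tree that consists of one ray
\[
  o = (w,0),\ (w,1),\ (w,2),\ \dots
\]
for each $w \in V$, with common root $o$. The group $G$ acts by permuting the
rays. An object of $\Gamma\cala$ is a family $(M_y)_{y \in D}$ of objects of
$\cala$, where $D$ is a set of vertices contained in finitely many rays. A
morphism $(M_y)_{y \in D} \to (M'_{y'})_{y' \in D'}$ is a matrix of morphisms
$\varphi_{y',y} \colon M_y \to M'_{y'}$ that is \emph{bounded}: the distance
from $y$ to $y'$ is bounded on its non-zero entries. Composition is matrix
multiplication, the action is $(gM)_{gy} = g(M_y)$, and the involution is applied
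to the entries of the transposed matrix. So $\Gamma\cala$ is a $G$-category.
Taking $D = \{o\}$ gives an equivariant functor
$\iota \colon \cala \to \Gamma\cala$. Iterating, we obtain
\[
  \cala \xrightarrow{\iota} \Gamma\cala \xrightarrow{\iota} \Gamma(\Gamma\cala)
  \xrightarrow{\iota} \cdots,
\]
and we write $\iota^k \colon \cala \to \Gamma^k\cala$ for the composites.

\subsection{The swindle}
For $M \in \cala$ and $w \in V$ let $M^w$ be the family with constant value $M$
on the ray $w$. For a morphism $\varphi$ let $\varphi^w$ be the corresponding
diagonal matrix. Then $g(M^w) = (gM)^{gw}$ and $g(\varphi^w) = (g\varphi)^{gw}$.
The inclusion at the root and the shift along the ray define an isomorphism
\[
  \theta_{M,w} \colon \iota M \oplus M^w \to M^w .
\]
It is natural in $M$, respects the involution, and satisfies
$g\theta_{M,w} = \theta_{gM,gw}$.

\begin{lemma}\label{lem:swindle}
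  If there is a $G$-map $v \colon S \to V$, then
  $\iota \colon \cala[S] \to \Gamma\cala[S]$ induces zero on $\bfE_*$.
\end{lemma}

\begin{proof}
  For an object $(s,M)$ and a morphism $\varphi\, g \colon (s,M) \to (gs,M')$ put
  \begin{equation}\label{eq:swindle}
    \Psi(s,M) := (s,M^{v(s)}), \qquad \Psi(\varphi\, g) := \varphi^{v(gs)}\, g .
  \end{equation}
  Since $v(gs) = gv(s)$, the source of $\varphi^{v(gs)}$ is $g(M^{v(s)})$, as
  required. For the same reason $\Psi$ respects composition and the involution,
  and the $\theta_{M,v(s)}$ form a natural isomorphism
  $\iota \oplus \Psi \cong \Psi$. Now apply~(E1).
\end{proof}

For any given morphisms, this verification uses $v(gs) = gv(s)$ only for the
pairs $(g,s)$ that occur in them. We will exploit this in
Section~\ref{sec:filtration}.

\subsection{$\Gamma\cala$ and the Farrell-Jones Conjecture}

\begin{lemma}\label{lem:obs}
  The map $\Obs(\bfE_\cala) \to \Obs(\bfE_{\Gamma\cala})$ induced by $\iota$ is a
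  weak equivalence.
\end{lemma}

\begin{proof}
  Let $\Gamma_0\cala \subseteq \Gamma\cala$ be the full subcategory of finite
  families. The functor $\iota \colon \cala[S] \to \Gamma_0\cala[S]$ is an
  equivalence, because a finite family is the sum of its members. Splitting
  families at distance $r$ from the root shows that (E3) applies to
  $\Gamma_0\cala[S] \subseteq \Gamma\cala[S]$. A morphism $\sum \varphi_g\, g$
  vanishes in the quotient if and only if each matrix $\varphi_g$ has only
  finitely many non-zero entries.

  Let $\Sigma\cala$ be the $G$-category of families $(M_j)_{j \in D}$,
  $D \subseteq \{1,2,\dots\}$, whose morphisms are bounded matrices modulo those
  with finitely many non-zero entries. Here $G$ acts only on the entries. Sending
  $((s,w),M)$ to the pair consisting of $s$ and the family $M$, placed on the ray
  $w$, defines a functor
  \[
    \Sigma\cala[S \times V] \to \Gamma\cala[S]\big/\Gamma_0\cala[S]
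  \]
  that is natural in $S$. It is essentially surjective, since every family is
  the sum of its parts on the rays and at the root. It is fully faithful, since
  a bounded matrix between two different rays has only finitely many non-zero
  entries.

  Hence the homotopy cofiber of $\bfE_\cala \to \bfE_{\Gamma\cala}$ is weakly
  equivalent to the functor $\bfE_{\Sigma\cala}(- \times V)$. For this functor
  \eqref{eq:assembly} is a weak equivalence, because the augmented simplicial
  $G$-set $V^{\bullet+1} \times V \to V$ has the extra degeneracy
  $(w_0,\dots,w_j;w) \mapsto (w,w_0,\dots,w_j;w)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
  Suppose that for every $G$-category $\cala$ there is $k$ such that
  $\iota^k \colon \cala[\pt] \to \Gamma^k\cala[\pt]$ induces zero on $\bfE_*$.
  Then $\Obs(\bfE_\cala)$ is weakly contractible for every $G$-category $\cala$.
\end{theorem}

\begin{proof}
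  Put $\bfD := \hocolim_k \bfE_{\Gamma^k\cala}$. By Lemma~\ref{lem:obs} we have
  $\Obs(\bfE_\cala) \simeq \Obs(\bfD)$. The spectra $\bfD(V^{j+1})$ are weakly
  contractible by Lemma~\ref{lem:swindle}. So is $\bfD(\pt)$, by the hypothesis
  applied to each $\Gamma^k\cala$. Thus $\Obs(\bfD)$ is weakly contractible.
\end{proof}


\section{The core of the proof of the Main Theorem}
\label{sec:core}

From now on $G$ is a Farrell-Hsiang group with respect to $\calf$, with data as
in Definition~\ref{def:FH}. For $n \geq 1$ put $m(n) := n + (N+1)^2$ and
\[
  T_n := \coprod_H F_{m(n)}/H = \coprod_H G/\ol{H},
\]
where $H$ runs through the hyperelementary subgroups of $F_{m(n)}$. Let
$B_r \subseteq G$ be the closed ball of radius $r$ around $1$. A morphism in
$\cala[S]$ has \emph{length at most $r$} if all its non-zero terms
$\varphi\, g$ have $g \in B_r$.

Let $\calp(\cala) \subseteq \prod_{n \geq 1} \cala[T_n]$ be the subcategory with
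all objects and with those morphisms $(f_n)_n$ whose lengths are bounded
independently of $n$. Let $\calp_{-1}(\cala)$ be its full subcategory of
sequences that are eventually the empty sum. Projecting to the $n$-th factor and
applying $T_n \to \pt$ gives $p_n \colon \calp(\cala) \to \cala[\pt]$. All this
is natural in $\cala$, so we have a commutative diagram
\[
  \xymatrix{
    & & \calp_{-1}(\Gamma^{N+1}\cala) \ar[d] \\
    \calp(\cala) \ar[rr]^-{\iota^{N+1}} \ar[d]_{p_n} & &
      \calp(\Gamma^{N+1}\cala) \ar[d]^{p_n} \\
    \cala[\pt] \ar[rr]^-{\iota^{N+1}} & & \Gamma^{N+1}\cala[\pt].
  }
\]
The proof rests on three facts about it.
\begin{enumerate}[(i)]
\item For every $a \in \bfE_*(\cala[\pt])$ there is
  $\hat a \in \bfE_*(\calp(\cala))$ that maps to $a$ under every $p_n$. This is
  Theorem~\ref{thm:lift}.
\item The image under $\iota^{N+1}$ of any element of $\bfE_*(\calp(\cala))$
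  comes from the subcategory $\calp_{-1}(\Gamma^{N+1}\cala)$. This is
  Theorem~\ref{thm:descend}.
\item Every element of $\bfE_*(\calp_{-1}(\Gamma^{N+1}\cala))$ is killed by $p_n$
  for large $n$. This follows from (E2), as $\calp_{-1}$ is the union of the
  finite products.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $a \in \bfE_*(\cala[\pt])$ and choose $\hat a$ as in~(i). Then
  \[
    \iota^{N+1}(a) = \iota^{N+1}(p_n(\hat a)) = p_n(\iota^{N+1}(\hat a))
  \]
  for all $n$. By (ii) and (iii) the right hand side is zero for large $n$.
  Hence Theorem~\ref{thm:criterion} applies with $k = N+1$.
\end{proof}


\section{The transfer}
\label{sec:transfer}

\subsection{The theorems of Swan and Dress}
A \emph{lattice} for a group is a finitely generated free abelian group with an
action of that group. In $L$-theory it carries in addition an invariant
non-singular symmetric bilinear form, and sums are orthogonal. For a finite group
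$F$ let $R(F)$ be the Grothendieck group of $F$-lattices under direct sum, modulo
the following relations.
\begin{itemize}
\item In $K$-theory, $[\Lambda] = [\Lambda'] + [\Lambda'']$ for every exact
  sequence $0 \to \Lambda' \to \Lambda \to \Lambda'' \to 0$.
\item In $L$-theory, $[\Lambda] = 0$ if $\Lambda$ has an invariant sublattice
  $\Lambda_0$ with $\Lambda_0 = \Lambda_0^\perp$.
\end{itemize}
This is the Swan group, respectively Dress' equivariant Witt group. We write
$\IZ$ for the trivial lattice with the form $(1)$.

\begin{theorem}[Swan~\cite{Swan}, Dress~\cite{Dress}]\label{thm:induction}
  There are $H$-lattices $\Lambda_H^+$ and $\Lambda_H^-$, indexed by the
  hyperelementary subgroups $H$ of $F$, such that in $R(F)$
  \[
    [\IZ] = \sum_H \big( [\ind_H^F \Lambda_H^+] - [\ind_H^F \Lambda_H^-] \big).
  \]
\end{theorem}

\subsection{Transfer functors}
Let $T$ be a $G$-set and let $\Lambda$ be a $G$-lattice that is \emph{graded over
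$T$}, that is, $\Lambda = \bigoplus_{t \in T} \Lambda_t$ with
$g\Lambda_t = \Lambda_{gt}$. Choose a basis $e_1,\dots,e_d$ with
$e_j \in \Lambda_{t_j}$. Let $\rho(g)$ be the matrix of $g$, and let $b$ be the
matrix of the form. Define $\tr_\Lambda \colon \cala[\pt] \to \cala[T]$ by
\[
  \tr_\Lambda(M) := \bigoplus_{j=1}^d (t_j,M), \qquad
  \tr_\Lambda(\varphi\, g) := \big( \rho(g)_{jk}\, \varphi\, g \big)_{j,k},
  \qquad \eta := b \otimes \id .
\]
This makes sense because $\rho(g)_{jk} = 0$ unless $t_j = gt_k$, and $b_{jk} = 0$
unless $t_j = t_k$. The isomorphism $\eta$ is natural because
$b\rho(g^{-1}) = \rho(g)^{\mathsf{T}} b$, and $\eta_X^* = \eta_{X^*}$ because $b$
is symmetric. The functor $\tr_\Lambda$ does not increase lengths, and $\eta$ has
length $0$.

For $T = \pt$ we write $\Lambda \otimes -$ instead of $\tr_\Lambda$. In general,
$\tr_\Lambda$ followed by the projection $\cala[T] \to \cala[\pt]$ is
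$\Lambda \otimes -$.

\begin{lemma}\label{lem:action}
  Let $F$ be a finite quotient of $G$. Then
  $\Lambda \mapsto \bfE_*(\Lambda \otimes -)$ defines a homomorphism
  $R(F) \to \End(\bfE_*(\cala[\pt]))$ that sends $[\IZ]$ to the identity.
\end{lemma}

\begin{proof}
  An equivariant homomorphism $u$ of lattices gives a natural transformation
  $u \otimes \id$. So isomorphic lattices give isomorphic functors. Sums give
  sums, and $\IZ$ gives the identity. By (E1) it remains to check the two
  relations above.

  The functors $\Lambda \otimes -$ and the transformations $u \otimes \id$ extend
  entrywise to the bounded categories $\calb_j := \calc_{\IZ^j}(\cala[\pt])$. We
  have natural identifications
  \[
    K_n(\cala[\pt]) = K_{n+j}(\calb_j) \quad (n+j > 0), \qquad
    L_n^{\langle-\infty\rangle}(\cala[\pt]) = \colim_j L_{n+j}(\calb_j)
  \]
  in terms of Quillen's $K$-groups and Ranicki's cobordism groups of quadratic
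  Poincar\'e complexes, see~\cite{PW, Ranicki-lower}. So we may work with these
  groups for $\calb_j$. An exact sequence of lattices splits over $\IZ$, and
  therefore gives a sequence of functors that is split exact on every object.
  In $K$-theory the relation now follows from Quillen's additivity
  theorem~\cite[\S3]{Quillen}.

  In $L$-theory let $i \colon \Lambda_0 \to \Lambda$ be the inclusion of an
  invariant sublattice with $\Lambda_0 = \Lambda_0^\perp$. Then
  $0 \to \Lambda_0 \xrightarrow{i} \Lambda \xrightarrow{i^{\mathsf{T}} b}
  \Lambda_0^* \to 0$ is exact. A quadratic Poincar\'e complex $(C,\psi)$ of
  dimension $n$ in $\calb_j$ is sent to $(\Lambda \otimes C,\psi')$, where
  $\psi'_s = (\Lambda \otimes \psi_s) \circ \eta^{-1}$. The chain map
  \[
    q := i^{\mathsf{T}} b \otimes \id \colon
    \Lambda \otimes C \to \Lambda_0^* \otimes C
  \]
  is degreewise split surjective with kernel $\Lambda_0 \otimes C$. Identify
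  $(\Lambda_0^* \otimes C)^{n-*}$ with $\Lambda_0 \otimes C^{n-*}$. Then
  $\eta^{-1} \circ q^* = i \otimes \id$, and hence
  \[
    \psi'_s \circ q^* = (i \otimes \id) \circ (\Lambda_0 \otimes \psi_s).
  \]
  It follows that $q \psi'_s q^* = 0$, so $(q,(0,\psi'))$ is a quadratic pair in
  the sense of~\cite[\S1]{Ranicki}. Let $\lambda \colon C^{n-*} \to C$ be the
  duality equivalence of $(C,\psi)$, that is, the symmetrization of $\psi_0$. By
  the same computation, the duality map $(\Lambda_0^* \otimes C)^{n-*} \to \ker q$
  of the pair is $\Lambda_0 \otimes \lambda$. This is a chain equivalence, so the
  pair is a null-cobordism of $(\Lambda \otimes C,\psi')$.
\end{proof}

\subsection{Lifting along the $p_n$}

\begin{theorem}\label{thm:lift}
  For every $a \in \bfE_*(\cala[\pt])$ there is $\hat a \in \bfE_*(\calp(\cala))$
  with $p_n(\hat a) = a$ for all $n$.
\end{theorem}

\begin{proof}
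  Apply Theorem~\ref{thm:induction} to $F = F_{m(n)}$ and put
  $\Lambda_n^\pm := \bigoplus_H \ind_H^F \Lambda_H^\pm$. A lattice induced from
  $H$ is graded over $F/H$, so $\Lambda_n^\pm$ is graded over $T_n$. Since
  transfers do not increase lengths, the $\tr_{\Lambda_n^\pm}$ combine to
  functors $\tr^\pm \colon \cala[\pt] \to \calp(\cala)$, and
  $p_n \circ \tr^\pm = \Lambda_n^\pm \otimes -$. As
  $[\Lambda_n^+] - [\Lambda_n^-] = [\IZ]$, Lemma~\ref{lem:action} shows that
  $\hat a := \tr^+(a) - \tr^-(a)$ has the required property.
\end{proof}


\section{The filtration by colors}
\label{sec:filtration}

\subsection{Coloring $T_n$}

\begin{lemma}\label{lem:color}
  There are a partition $T_n = U_n^0 \sqcup \dots \sqcup U_n^N$ and a map
  $v_n \colon T_n \to V$ such that $v_n(gt) = gv_n(t)$ whenever $g \in B_n$ and
  $t$ and $gt$ lie in the same $U_n^i$.
\end{lemma}

\begin{proof}
  We can treat each orbit $G/\ol{H}$ separately. Put $\delta := (N+1)^{-2}$ and
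  $Z := G \times_{\ol{H}} Z_H$, and define $x \colon G/\ol{H} \to Z$ by
  $x(a\ol{H}) := [a,f_H(a^{-1})]$. For $t = a\ol{H}$ we have
  $x(gt) = [ga,f_H(a^{-1}g^{-1})]$ and $gx(t) = [ga,f_H(a^{-1})]$. Since
  $m(n) > n$ and $1/m(n) < \delta$, Definition~\ref{def:FH} gives
  \begin{equation}\label{eq:almost}
    d^1(x(gt),gx(t)) < \delta \qquad \text{for } g \in B_n .
  \end{equation}

  List the barycentric coordinates of $y \in Z$ in decreasing order, padded with
  zeros, as $y_0 \geq \dots \geq y_{N+1} = 0$. Since $y_0 \geq 1/(N+1)$, there is
  $i \leq N$ with $y_i - y_{i+1} \geq \delta$. Call the least such $i$ the
  \emph{color} of $y$, and let $\sigma(y)$ be the $i$-simplex spanned by the
  vertices with the $i+1$ largest coordinates. The color is $G$-invariant and
  $\sigma$ is $G$-equivariant. Suppose that $y$ and $y'$ have the same color and
  that $\sigma(y) \neq \sigma(y')$. Then there are vertices
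  $c \in \sigma(y) \setminus \sigma(y')$ and
  $c' \in \sigma(y') \setminus \sigma(y)$. They satisfy $y(c) - y(c') \geq \delta$
  and $y'(c') - y'(c) \geq \delta$, so $d^1(y,y') \geq 2\delta$.

  Put $t$ into $U_n^i$ if $x(t)$ has color $i$. If $g \in B_n$ and $t$ and $gt$
  lie in the same $U_n^i$, then \eqref{eq:almost} now forces
  $\sigma(x(gt)) = g\sigma(x(t))$. The stabilizer of a simplex of $Z$ fixes its
  barycenter and so belongs to $\calf$. Hence there is a $G$-map from the set of
  simplices to $V$. Let $v_n$ be its composite with $\sigma \circ x$.
\end{proof}

\subsection{Removing one color}
For $-1 \leq i \leq N$ and $r \geq 0$ put
\[
  W_n^i(r) :=
  \begin{cases}
    T_n & \text{if } n \leq r, \\
    B_r \cdot (U_n^0 \cup \dots \cup U_n^i) & \text{if } n > r.
  \end{cases}
\]
Let $\calp_i(\cala) \subseteq \calp(\cala)$ be the full subcategory of those
$X = (X_n)_n$ for which there is $r$ such that every $X_n$ is a sum of pairs
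$(t,M)$ with $t \in W_n^i(r)$. For $i = -1$ this agrees with the definition in
Section~\ref{sec:core}, and $\calp_N(\cala) = \calp(\cala)$.

Fix $i$ with $0 \leq i \leq N$. For $X \in \calp_i(\cala)$ let $X_n^{\leq r}$ be
the sum of the pairs $(t,M)$ in $X_n$ with $t \in W_n^{i-1}(r)$, and let
$X_n^{>r}$ be the sum of the others. Since
$B_{r'} \cdot W_n^{i-1}(r) \subseteq W_n^{i-1}(r+r')$, property (E3) applies to
$\calp_{i-1}(\cala) \subseteq \calp_i(\cala)$. Denote the quotient by
$\calq_i(\cala)$. A morphism with source $X$ is zero in $\calq_i(\cala)$ if and
only if it vanishes on $X^{>r}$ for some $r$. In particular, changing finitely
many components of a morphism does not change its class.

\begin{proposition}\label{prop:layer}
  The functor $\iota \colon \calq_i(\cala) \to \calq_i(\Gamma\cala)$ induces zero
  on $\bfE_*$.
\end{proposition}

\begin{proof}
  Let $\calq' \subseteq \calq_i(\cala)$ be the full subcategory of those $X$ for
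  which every $X_n$ is a sum of pairs $(t,M)$ with $t \in U_n^i$. Its inclusion
  is an equivalence. Indeed, any $X$ is isomorphic in $\calq_i(\cala)$ to
  $X^{>r}$. For large $r$, every pair in $X_n^{>r}$ has the form $(gu,M)$ with
  $g \in B_r$ and $u \in U_n^i$. Such a pair is isomorphic to $(u,g^{-1}M)$ by
  $\id_M\, g$, which, like its inverse, has length at most $r$.

  We define $\Psi \colon \calq' \to \calq_i(\Gamma\cala)$ by using
  formula~\eqref{eq:swindle} with $v = v_n$ in the $n$-th component. On objects
  this is always possible. Let $f = (f_n)_n$ represent a morphism of $\calq'$, of
  length at most $r$. For $n \geq r$, Lemma~\ref{lem:color} gives
  $v_n(gt) = gv_n(t)$ for every non-zero term
  $\varphi\, g \colon (t,M) \to (gt,M')$ of $f_n$. So \eqref{eq:swindle} defines
  $\Psi(f)_n$ for $n \geq r$, again of length at most $r$. Put $\Psi(f)_n := 0$
  for $n < r$. The class of $\Psi(f)$ does not depend on $r$ and is additive in
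  $f$. If $f$ vanishes on $X^{>r'}$, then $\Psi(f)$ vanishes on $\Psi(X)^{>r'}$.
  So $\Psi$ is well defined on $\calq'$.

  The isomorphisms $\theta_{M,v_n(t)}$ have length $0$, and so define
  isomorphisms $\iota X \oplus \Psi X \to \Psi X$. For any given morphisms, the
  equations which say that $\Psi$ respects composition and the involution and
  that $\theta$ is natural hold in the $n$-th component for all large $n$, by the
  proof of Lemma~\ref{lem:swindle}. Thus they hold in $\calq_i(\Gamma\cala)$. We
  conclude that $\iota|_{\calq'} \oplus \Psi \cong \Psi$, and (E1) finishes the
  proof.
\end{proof}

\begin{theorem}\label{thm:descend}
  The image of
  $\iota^{N+1} \colon \bfE_*(\calp(\cala)) \to \bfE_*(\calp(\Gamma^{N+1}\cala))$
  is contained in the image of $\bfE_*(\calp_{-1}(\Gamma^{N+1}\cala))$.
\end{theorem}

\begin{proof}
  Let $c \in \bfE_*(\calp_i(\cala))$. By Proposition~\ref{prop:layer}, $\iota(c)$
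  maps to zero in $\bfE_*(\calq_i(\Gamma\cala))$. By (E3) it therefore comes from
  $\bfE_*(\calp_{i-1}(\Gamma\cala))$. Apply this for $i = N,N-1,\dots,0$, with the
  $G$-categories $\cala,\Gamma\cala,\dots,\Gamma^N\cala$ in turn.
\end{proof}


\end{document}
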